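\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title[Centers of Brauer algebras]{Centers of Brauer and walled Brauer algebras:\\ an approach via cup diagrams and products of spheres}
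\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the centers of the complex Brauer and walled Brauer algebras for every value of the parameter. In the walled case we prove the conjecture of Sartori--Stroppel and Jung--Kim that the center is generated by the supersymmetric polynomials in the Jucys--Murphy elements. For Brauer algebras we find exactly when the analogous statement fails, and we show that one further element, a Pfaffian, always suffices. In both cases the dimension of the center does not depend on the parameter, and the center of a block is a quotient of the cohomology ring of a product of two-spheres, described by cup diagrams. As an application we obtain generators for the centers of the centralizer algebras of tensor spaces for general linear and orthosymplectic supergroups.
\end{abstract}

\maketitle
\tableofcontents

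\section{Introduction}

\subsection{Background and summary}
The Brauer algebra $\Br_r(\delta)$ and the walled Brauer algebra $\Br_{r,s}(\delta)$ govern the tensor invariants of the classical groups and supergroups. Over $\C$ they are semisimple unless $\delta$ is an integer, and for integers $\delta$ their representation theory is well understood. The decomposition numbers were found in \cite{Mar15}, \cite{CDV11}, and the algebras are Morita equivalent to truncations of arc algebras of types $D$ and $A$, see \cite{ES16}, \cite{BS12}.

Much less is known about their centers. The center of the group algebra of a symmetric group consists of the symmetric polynomials in the Jucys--Murphy elements. Sartori and Stroppel \cite{SS15} conjectured that the center of $\Br_{r,s}(\delta)$ consists, for all $\delta$, of the \emph{supersymmetric} polynomials in the Jucys--Murphy elements, see also \cite{BS12}. Jung and Kim \cite{JK20} stated the conjecture in the form used below and proved it when the algebra is semisimple. Chavli, De~Visscher, Parker, Salmon and Wilson \cite{CDPSW} proved it for $s=1$, which is the strongest non-semisimple result known to us. For $\Br_r(\delta)$, Nazarov \cite{Naz96} constructed central elements and Shalile \cite{Sha13} gave an algorithm for computing the center. We know of no earlier description by generators, and of no dimension formula, valid for all $\delta$.

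In this article we solve both problems. The idea comes from Springer theory. Stroppel and Wilbert \cite{SW19} study a two-block Springer fiber as a union of products of spheres inside $(\Sph)^m$, one for each cup diagram. They write the homology classes of these pieces as explicit signed sums, prove that the sums are linearly independent, and compare with a count of cup diagrams. It follows that the cohomology ring of the union is a quotient of $H^*((\Sph)^m)$. We run this argument with the indecomposable summands of a tensor power in place of the pieces and with the center in place of the cohomology ring.

\subsubsection*{Assumption} Throughout, $\delta\in\C$ is arbitrary and $\cA$ is one of the algebras $\Br_{r,s}(\delta)$ with $r+s\geq 1$ (\emph{type $A$}) or $\Br_r(\delta)$ with $r\geq1$ (\emph{type $D$}). A \emph{label} is a pair of partitions $\lambda=(\alpha,\beta)$ in type $A$ and a partition $\lambda$ in type $D$. We write $\Lambda$ for the set of labels with $(|\alpha|,|\beta|)=(r-k,s-k)$, respectively $|\lambda|=r-2k$, for some $k\geq0$.

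\subsection{Generators of the center}
Let $s_{jk}$ be the transposition of the strands $j$ and $k$, and let $e_{jk}$ be the diagram which joins $j$ to $k$ at the top and at the bottom. The Jucys--Murphy elements of $\Br_{r,s}(\delta)$ are
\[
y_k=\sum_{j<k}s_{jk}\quad(k\leq r),\qquad y_k=\delta-\sum_{j\leq r}e_{jk}+\sum_{r<j<k}s_{jk}\quad(k>r).
\]
The supersymmetric polynomials in them are generated by the central elements
\[
\pi_m=\sum_{k\leq r}y_k^m-\sum_{k>r}(-y_k)^m,\qquad m\geq1 .
\]

\begin{introthm}\label{thmA}
For every $\delta\in\C$ the center of $\Br_{r,s}(\delta)$ is generated by $\pi_1,\pi_2,\ldots$, and its dimension is $|\Lambda|$.
\end{introthm}

For $\Br_r(\delta)$ we put $y_k=\frac{\delta-1}{2}+\sum_{j<k}(s_{jk}-e_{jk})$. The elements $\pi_m=\sum_ky_k^m$ with $m$ odd are central. They do not always generate the center, and we need one more element. If $\delta$ is an indeterminate, then $\Br_r(\delta)$ is split semisimple over $\C(\delta)$ with simple modules labeled by $\Lambda$. Let $\Pf$ be the central element which acts on the simple module $\lambda$ by
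\begin{equation}\label{eq:pf}
\prod_{i=1}^r\Big(\lambda_i'-i+1-\frac{\delta}{2}\Big),
\end{equation}
where $\lambda'$ is the transposed partition. For instance, $\Pf=\frac{\delta^2}{4}-\frac{\delta}{2}-1+s_{12}+e_{12}$ if $r=2$. The name refers to the Pfaffian of $\mathfrak{so}_{2r}$, whose eigenvalues under skew Howe duality have this form.

\begin{introthm}\label{thmB}
\begin{enumerate}
\item The coefficients of $\Pf$ in the diagram basis are polynomials in $\delta$. For every $\delta\in\C$ the center of $\Br_r(\delta)$ is generated by $\pi_1,\pi_3,\ldots$ and $\Pf$, and its dimension is $|\Lambda|$.
\item The elements $\pi_1,\pi_3,\ldots$ fail to generate the center if and only if $\delta$ is an even integer and one of the following holds:
\[
\delta\geq4\text{ and }r>\delta/2;\qquad \delta=2\text{ and }r\notin\{1,3,5\};\qquad \delta\leq0\text{ and }r\geq4-\delta .
\]
\end{enumerate}
\end{introthm}

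\subsection{Cup diagrams and a presentation of the center}\label{subsec:cups}
We use the combinatorics of \cite{CDV11}, \cite{BS12}, \cite{ES16}, drawn with markers as in \cite{SW19}. To a partition $\alpha$ we attach the strictly decreasing sequence $a(\alpha)$ with entries
\[
a_i(\alpha)=\alpha_i'-i+\kappa-\delta/2,\qquad i\geq1,
\]
where $\kappa=\frac12$ in type $A$ and $\kappa=1$ in type $D$.

Let $\delta\in\Z$. In type $A$ the \emph{positions} are the elements of $\frac{\delta+1}{2}+\Z$, and we put $I^+=\{a_i(\alpha)\}$ and $I^-=\{-a_i(\beta)\}$. In type $D$ the positions are the non-negative elements of $\frac\delta2+\Z$, and we put $I^\pm=\{\pm a_i(\lambda)\}$. A position receives the symbol $\up$ if it lies only in $I^+$, the symbol $\down$ if it lies only in $I^-$, the symbol $\times$ if it lies in both, and $\circ$ otherwise. There is one exception. If $0\in I^+$ in type $D$, then the position $0$ receives $\up$ or $\down$, chosen such that the total number of $\up$'s is even.

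Positions with a symbol $\up$ or $\down$ are called \emph{free}, and for these we set $\varepsilon_p(\lambda)=1$, respectively $\varepsilon_p(\lambda)=-1$. The arrangement of the symbols $\times$ and $\circ$ is the \emph{core} of $\lambda$.

\begin{defi}
The \emph{cup diagram} of $\lambda$ is drawn on the free positions. First join neighboring symbols $\down\up$ by unmarked cups, repeatedly, ignoring symbols that are already joined. In type $D$, next join the remaining $\up$'s in pairs by marked cups, starting from the left. All other free positions carry rays. Let $d(\lambda)$ be the number of cups. To \emph{flip} a cup means to reverse the symbols at its two ends. We write $[\lambda]$ for the set of $2^{d(\lambda)}$ labels obtained by flipping some of the cups of $\lambda$.
\end{defi}

Two labels in $\Lambda$ lie in the same \emph{class} if they have the same core and, in type $D$, their numbers of $\up$'s have the same parity. Flipping a cup with ends $p<q$ lowers the size of the label by $2(q-p)$ if the cup is unmarked and by $2(p+q)$ if it is marked. In type $A$ it does not change $|\alpha|-|\beta|$. Hence $[\lambda]$ is contained in the class of $\lambda$. If $\delta\notin\Z$, we put $d(\lambda)=0$ and $[\lambda]=\{\lambda\}$, and each label forms its own class.

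Let $\Theta\subseteq\Lambda$ be a class, and let $\mathsf M$ be a finite set of free positions outside of which all labels in $\Theta$ agree. For $\lambda\in\Theta$ let $S_\lambda\subseteq(\Sph)^{\mathsf M}$ be the following product of $d(\lambda)$ spheres. Coordinates joined by an unmarked cup are antipodal, coordinates joined by a marked cup are equal, and all other coordinates are fixed. We have $H^*((\Sph)^{\mathsf M})=\C[X_p\mid p\in\mathsf M]/(X_p^2)$. Let $(l_U)_{U\subseteq\mathsf M}$ be the homology basis dual to the monomials $X_U=\prod_{p\in U}X_p$. For a suitable orientation, the fundamental class of $S_\lambda$ is
\begin{equation}\label{eq:L}
L_\lambda=\sum_U\Big(\prod_{p\in U}\varepsilon_p(\lambda)\Big)\,l_U ,
\end{equation}
where $U$ runs through the sets obtained by choosing one end of each cup. Up to sign, this is the line diagram sum of \cite{SW19}.

\begin{introthm}\label{thmC}
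The center of $\cA$ is a product of local algebras $Z_\Theta$, one for each class $\Theta$, and
\[
Z_\Theta\cong H^*\big((\Sph)^{\mathsf M}\big)\big/\{f\mid\langle f,L_\lambda\rangle=0\text{ for all }\lambda\in\Theta\}.
\]
In particular, $Z_\Theta$ is graded with Poincar\'e polynomial $\sum_{\lambda\in\Theta}q^{2d(\lambda)}$.
\end{introthm}

\begin{ex}
The class of the empty partition for $\Br_6(0)$ has five elements. With $\mathsf M=\{0,1,2,3\}$ we obtain
\[
\begin{array}{c|ccccc}
\lambda&\emptyset&(2)&(3,1)&(4,1,1)&(3,3)\\ \hline
\text{symbols}&\down\down\down\down&\up\up\down\down&\up\down\up\down&\up\down\down\up&\down\up\up\down\\
L_\lambda&l_\emptyset&l_0+l_1&l_2-l_1&l_3-l_2&l_1-l_0
\end{array}
\]
Thus $Z_\Theta=\C[X_0,\ldots,X_3]/(X_0,\ldots,X_3)^2$. As we will see, the elements $\pi_m$ produce $X_1,X_2,X_3$, and the Pfaffian supplies $X_0$.
\end{ex}

\subsection{An application to supergroups}
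Let $V$ be the natural representation of $\mathrm{GL}(m|n)$ or of $\mathrm{OSp}(m|2n)$, and let $\delta$ be its superdimension. There are surjections
\begin{equation}\label{eq:schurweyl}
\Br_{r,s}(\delta)\twoheadrightarrow\End_{\mathrm{GL}(m|n)}\big(V^{\otimes r}\otimes(V^*)^{\otimes s}\big),\qquad
\Br_r(\delta)\twoheadrightarrow\End_{\mathrm{OSp}(m|2n)}\big(V^{\otimes r}\big),
\end{equation}
see \cite{BS12}, \cite{CW12}, \cite{LZ17}. A surjection of non-semisimple algebras need not be surjective on centers, but these ones are.

\begin{introthm}\label{thmD}
The maps \eqref{eq:schurweyl} are surjective on centers. Hence the centers of these centralizer algebras are generated by the images of the $\pi_m$ and, in the orthosymplectic case, of $\Pf$.
\end{introthm}

\subsection{The method and earlier work}
We deform the parameter to $\delta-2t$, so that central elements become functions on $\Lambda$. In Section~\ref{sec:end} we identify the deformed endomorphism ring of the indecomposable object $\lambda$ with the equivariant cohomology ring of $S_\lambda$. At $t=0$ the resulting description can be read off from the arc algebras in \cite{BS12}, \cite{ES16}. We need the deformed statement, and we prove it with the categorical trace, which plays the role of integration over $S_\lambda$. The use of orders of vanishing of dimensions is inspired by Heidersdorf and Wenzl \cite{HW22}. In Section~\ref{sec:basis} a count of cup diagrams gives a triangular family of central elements, and a socle argument shows that this family spans the center.

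The link between centers of arc algebras and Springer fibers is due to Khovanov \cite{Kho04}. Centers have been studied through deformations in \cite{Str09} and \cite{BLPPW}. We use the known decomposition numbers, but not the Morita equivalences with arc algebras. We make no claim in positive characteristic.

\subsection*{Notation and conventions}
We write $\cO=\C[[t]]$ and $K=\C((t))$, and a bar denotes reduction modulo $t$. The box in row $j$ and column $i$ of a partition has content $c=i-j$. In type $A$ we put $|\lambda|=|\alpha|+|\beta|$, and inclusion of labels is meant componentwise. We write $\emptyset$ for the label of size zero.

\section{Deformed Deligne categories and coordinate functions}\label{sec:def}

In this section we list the known results that we use. We then rewrite our central elements in terms of the symbols $\up$ and $\down$.

\subsection{Recollections}
Let $\cD_\cO$ be the additive Karoubi envelope of the oriented (type $A$) or unoriented (type $D$) Brauer category over $\cO$ with loop value $\delta-2t$. Define $\cD_K$ in the same way over $K$, and $\cD_\C$ over $\C$ with loop value $\delta$. These are symmetric monoidal categories with duals, so they have a trace $\Tr$. Let $V$ be the generating object, and let $X=V^{\otimes r}\otimes(V^*)^{\otimes s}$, respectively $X=V^{\otimes r}$. The algebra $\cA_\cO=\End(X)$ is free over $\cO$ and reduces to $\cA$.

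For a label $\lambda$ let $X_\lambda$ be the object $V^{\otimes|\alpha|}\otimes(V^*)^{\otimes|\beta|}$, respectively $V^{\otimes|\lambda|}$. The diagrams which are not permutations span an ideal $J_\lambda\subseteq\End(X_\lambda)$. The quotient is the group algebra of $S_{|\alpha|}\times S_{|\beta|}$, respectively $S_{|\lambda|}$. Choose a primitive idempotent $e_\lambda\in\End_{\cD_\cO}(X_\lambda)$ whose image in this quotient is a primitive idempotent for the Specht module $\lambda$. Let $T(\lambda)\in\cD_\cO$ be the image of $e_\lambda$. The same construction over $K$ gives an object $M(\lambda)\in\cD_K$. We use the following facts.

\begin{enumerate}
\item[(F1)] The category $\cD_K$ is split semisimple with simple objects $M(\lambda)$. Those occurring in $X$ are the ones with $\lambda\in\Lambda$. For large integers $n$, the dimension of the irreducible representation $\lambda$ of $\mathrm{GL}_n$, respectively $\mathrm O_n$, is a polynomial in $n$. Its value at $n=\delta-2t$ is $\dim M(\lambda)$. See \cite{Del07}, \cite{CW12}, \cite{CH17}.
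\item[(F2)] The elements $\pi_m$ are central in $\cA_\cO$. With $n=\delta-2t$, they act on $M(\lambda)$ by
\[
\sum_{\square\in\alpha}c^m-\sum_{\square\in\beta}(-n-c)^m,\qquad\text{respectively}\qquad\sum_{\square\in\lambda}\Big(c+\frac{n-1}{2}\Big)^m\quad(m\text{ odd}).
\]
See \cite{JK20}, \cite{Naz96}.
\item[(F3)] The objects $T(\lambda)$ and $\overline T(\lambda)$ are the indecomposable objects of $\cD_\cO$ and $\cD_\C$. The summands of $X$ are those with $\lambda\in\Lambda^+$, where $\Lambda^+=\Lambda\setminus\{\emptyset\}$ if $\delta=0$ and $\Lambda^+=\Lambda$ otherwise. See \cite{CW12}, \cite{CH17}.
\item[(F4)] We have $T(\lambda)\otimes_\cO K\cong\bigoplus_{\mu\in[\lambda]}M(\mu)$. These multiplicities are the decomposition numbers of \cite{Mar15}, \cite{CDV11}, \cite{BS12}, \cite{ES16}. For this formulation see \cite{CW12}, \cite{CH17}.
\end{enumerate}

By (F1) the center of $\cA_\cO\otimes_\cO K$ is the algebra $K^\Lambda$ of functions on $\Lambda$. By (F4) the ring $E_\lambda=\End(T(\lambda))$ is a lattice in $K^{[\lambda]}$. Since it is finite over $\cO$, it is contained in $\cO^{[\lambda]}$. A central element preserves every decomposition of $X$ into indecomposables. Hence, for $f\in K^\Lambda$,
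\begin{equation}\label{eq:criterion}
f\in\cA_\cO\quad\Longleftrightarrow\quad f|_{[\lambda]}\in E_\lambda\text{ for all }\lambda\in\Lambda^+.
\end{equation}

\subsection{Coordinate functions}
Let $\cJ\subseteq\cO^\Lambda$ be the $\cO$-algebra generated by the $\pi_m$. In type $D$ the function \eqref{eq:pf} becomes $\Pf(\lambda)=\prod_{i\leq r}(a_i(\lambda)+t)$. We put $\cP=\cJ$ in type $A$ and $\cP=\cJ[\Pf]$ in type $D$. At this point we only know that $\cJ$ lies in $\cA_\cO$. For a class $\Theta$ and a free position $p$ define $x_p\in\cO^\Theta$ by
\[
x_p(\mu)=\varepsilon_p(\mu)\,t .
\]
We write $x_U=\prod_{p\in U}x_p$ and $\varepsilon_U=\prod_{p\in U}\varepsilon_p$. Let $\cP_\Theta\subseteq\cO^\Theta$ be the $\cO$-algebra generated by the $x_p$.

\begin{lem}\label{lem:coord}
\begin{enumerate}
\item If $\delta\notin\Z$, then $\cJ=\cO^\Lambda$. If $\delta\in\Z$, then $\cJ$ contains the characteristic function of the set of labels in $\Lambda$ with a given core. Moreover, each element of $\cJ$ is constant modulo $t$ on this set.
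\item Let $p$ be a free position of $\Theta$, with $p\neq0$ in type $D$. Then $x_p$ is the restriction of an element of $\cJ$.
\item We have $\cP=\prod_\Theta\cP_\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be large. Let $w(\lambda)$ be the list of the numbers $a_i(\alpha)+t$ and $-a_i(\beta)-t$, respectively $a_i(\lambda)+t$, for $i\leq N$. The entries with $i>N$ are the same for all $\lambda\in\Lambda$. Let $F\in\cO[u]$, assumed to be even in type $D$, and let $\Sigma_F(\lambda)$ be the sum of the values of $F$ on $w(\lambda)$. Put $G(u)=F(u+\frac12)-F(u-\frac12)$ and $n=\delta-2t$. Adding a box changes one entry of the list by one. Hence, up to an additive constant, $\Sigma_F(\lambda)$ equals
\[
\sum_{\square\in\alpha}G\Big(-c-\frac n2\Big)-\sum_{\square\in\beta}G\Big(c+\frac n2\Big),\qquad\text{respectively}\qquad\sum_{\square\in\lambda}G\Big(-c-\frac{n-1}2\Big).
\]
Here $G$ runs through all polynomials, respectively all odd polynomials, and $|\alpha|-|\beta|$ is constant on $\Lambda$. So by (F2) the functions $\Sigma_F$ generate $\cJ$.

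(1) Knowing all $\Sigma_F(\lambda)$ modulo $t$ is the same as knowing the multiset of the entries of $\overline{w}(\lambda)$, respectively of their squares. If $\delta\in\Z$, this is the same as knowing the core. If $\delta\notin\Z$, it determines $\lambda$, because the numbers $a_i$ and $-a_j$ lie in different cosets of $\Z$. Now an $\cO$-subalgebra of $\cO^\Lambda$ is a product of local rings, since $\cO$ is complete. It therefore contains the characteristic functions of the classes of the relation ``all elements have the same value modulo $t$''.

(2) Let $Q$ be the finite set of positions occupied by the lists. We may assume $p\in Q$. In type $A$ the polynomials $(u-q)^2-t^2$ for $q\in Q$ are pairwise comaximal in $\cO[u]$. The Chinese remainder theorem gives $F$ with
\[
F(p\pm t)=\pm t\qquad\text{and}\qquad F(q\pm t)=0\quad\text{for }q\in Q\setminus\{p\}.
\]
In type $D$ we find an even $F$ with these values. For this we use the moduli $(v-(q+t)^2)(v-(q-t)^2)$ in the variable $v=u^2$, and the residue $(v-p^2-t^2)/2p$ at $q=p$. The entry of $w(\mu)$ at the position $p$ is $p+x_p(\mu)$ in type $A$ and $\varepsilon_p(\mu)(p+x_p(\mu))$ in type $D$. Thus $\Sigma_F=x_p$ on $\Theta$.

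(3) We may assume $\delta\in\Z$. On $\Theta$, the function $\Sigma_F$ is a constant plus a finite sum of terms $F(p+x_p)$. Together with (1) and (2), this settles type $A$.

Consider type $D$. Suppose first that $1-\delta/2$ is an integer greater than $r$. Then each $a(\lambda)$ with $\lambda\in\Lambda$ contains all of $0,-1,-2,\ldots$, so there are no $\up$'s. The core then determines the label, and $\cJ=\cO^\Lambda$. Otherwise $\Pf(\lambda)$ is the product of the entries of $w(\lambda)$, up to a unit of $\cO$ which does not depend on $\lambda$. On the labels with a given core we therefore have
\begin{equation}\label{eq:pfcore}
\Pf=c_0\prod_p\varepsilon_p\cdot\prod_p(p+x_p),\qquad c_0\in\cO^\times .
\end{equation}
Here $p$ runs through a finite set of free positions, which contains all $\up$'s and contains $0$ if $0$ is free. The sign $\prod_p\varepsilon_p$ records the parity of the number of $\up$'s. If $0$ is not free, then \eqref{eq:pfcore} shows that $\Pf$ separates the two parities modulo $t$. If $0$ is free, only one parity occurs. Hence $\cP$ contains the characteristic function of each class, and $\Pf|_\Theta\in\cP_\Theta$. Finally, for $p>0$ the element $p+x_p$ has the inverse $(p-x_p)/(p^2-t^2)$. So if $0$ is free, then \eqref{eq:pfcore} and (2) show that $x_0$ is the restriction of an element of $\cP$.
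\end{proof}

\section{Endomorphism rings and products of spheres}\label{sec:end}

The aim of this section is to compute $E_\lambda$. We fix an arbitrary label $\lambda$ and write $d=d(\lambda)$.

\subsection{The ring of a cup diagram}
Let $q_1,\ldots,q_d$ be the right ends of the cups of $\lambda$. They all carry the symbol $\up$, and they are nonzero in type $D$. Let $H_\lambda\subseteq\cO^{[\lambda]}$ be the $\cO$-algebra generated by the $x_{q_i}$. It has the basis $x_U$, $U\subseteq\{q_1,\ldots,q_d\}$, and the relations $x_{q_i}^2=t^2$. Thus
\[
\overline H_\lambda=\C[X_{q_1},\ldots,X_{q_d}]/(X_{q_i}^2)=H^*(S_\lambda).
\]
The socle of $\overline H_\lambda$ is spanned by the top class $X_{q_1}\cdots X_{q_d}$. On $[\lambda]$, each function $x_p$ equals $\pm x_{q_i}$ for some $i$ or equals $\pm t$. So if $\lambda\in\Theta$, then $\cP_\Theta$ restricts to $H_\lambda$.

For $\mu\in[\lambda]$ let $k(\mu)$ be the number of flipped cups, and define
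\[
\int_\lambda f=(2t)^{-d}\sum_{\mu\in[\lambda]}(-1)^{k(\mu)}f(\mu).
\]
For any finite set $U$ of free positions, summing over the flips gives
\begin{equation}\label{eq:int}
\int_\lambda x_U=\begin{cases}t^{|U|-d}\,\varepsilon_U(\lambda)&\text{if $U$ contains exactly one end of each cup,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:H}
\begin{enumerate}
\item Suppose that $f\in H_\lambda$ vanishes on $[\lambda]\setminus\{\lambda\}$. Then $f(\lambda)\in t^d\cO$. If $f(\lambda)=(2t)^d$, then $\overline f$ is the top class.
\item Let $u_\mu\in\cO^\times$ for $\mu\in[\lambda]$. The Gram determinant of the form $(f,g)\mapsto t^{-d}\sum_\mu u_\mu f(\mu)g(\mu)$ on the basis $(x_U)$ of $H_\lambda$ is a unit of $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:int} we have $(2t)^{-d}f(\lambda)=\int_\lambda f\in\cO$. If this number is $1$, then $f=\prod_i(t+x_{q_i})$. This proves (1).

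The matrix $(x_U(\mu))$ arises from the character table of $(\Z/2\Z)^d$ by multiplying row $U$ by $t^{|U|}$. So its determinant has order $\sum_U|U|=d\,2^{d-1}$. The Gram determinant thus has order $2\cdot d\,2^{d-1}-d\,2^d=0$.
\end{proof}

\subsection{Orders of vanishing of dimensions}
Let $\delta\in\Z$. Write $v(\mu)$ for the order in $t$ of $\dim M(\mu)$, and $n_\times(\mu)$ for the number of symbols $\times$ of $\mu$.

\begin{lem}\label{lem:dim}
The difference $v(\mu)-n_\times(\mu)$ is the same for all labels $\mu$.
\end{lem}

\begin{proof}
It suffices to compare two labels. Take $N$ large for both, and let $w_i$ be the entries of the list $w(\mu)$, viewed as functions of $n=\delta-2t$. We use the dual Jacobi--Trudi formulas, see \cite{KT87}. In type $D$ the dimension is
\[
\frac12\det\left(\binom{n}{\mu_i'-i+j}+\binom{n}{\mu_i'-i-j+2}\right)_{1\leq i,j\leq N}.
\]
In type $A$ we tensor the representation $\mu=(\alpha,\beta)$ with $\det^N$. The result has the column lengths $(\gamma_1,\ldots,\gamma_{2N})=(n-\beta'_N,\ldots,n-\beta_1',\alpha_1',\ldots,\alpha_N')$, so the dimension is $\det\big(\binom{n}{\gamma_i-i+j}\big)$. We read $\binom n{n-k}$ as $\binom nk$, so that all matrix entries are polynomials in $n$. Put
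\[
b(z)=\frac{\Gamma(n+1)}{\Gamma(\frac n2+1+z)\,\Gamma(\frac n2+1-z)} .
\]
Up to the order of the rows, the matrix entries are $b(w_i+j-1)+b(w_i-j+1)$ in type $D$ and $b(w_i+j-N-\frac12)$ in type $A$.

Let $h=N+\frac n2$ in type $D$ and $h=N+\frac{n+1}2$ in type $A$. Multiply row $i$ by $\Gamma(h+w_i)\Gamma(h-w_i)/\Gamma(n+1)$. Its $j$th entry becomes the value at $w_i$ of a polynomial which depends only on $j$, $N$ and $n$. In type $D$ this polynomial is even of degree at most $2N-2$, and in type $A$ it has degree at most $2N-1$. Therefore the dimension equals
\[
C(n)\cdot\frac{\Delta}{\prod_i\Gamma(h+w_i)\Gamma(h-w_i)} .
\]
Here $C(n)$ is a meromorphic function independent of $\mu$, and $\Delta$ is the Vandermonde determinant in the $w_i^2$, respectively in the $w_i$. Since $N$ is large, the arguments of the gamma functions are positive at $n=\delta$. The linear factors of $\Delta$ which vanish at $n=\delta$ correspond to the symbols $\times$, and each of them equals $\pm2t$.
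\end{proof}

\subsection{The endomorphism rings}

\begin{prop}\label{prop:end}
We have $E_\lambda=H_\lambda$. Moreover, there are a label $\nu$ with $d(\nu)=0$ and an object $W$ with the following properties. The object $T(\lambda)$ is a summand of $T(\nu)\otimes W$, and the partial trace over $W$ defines a map $\tau\colon E_\lambda\to E_\nu=\cO$ such that the pairing $(f,g)\mapsto\tau(fg)$ is perfect.
\end{prop}

\begin{proof}
We may assume $d>0$, so that $\delta\in\Z$. Lemma~\ref{lem:coord}(2), applied to $X=X_\lambda$, gives $H_\lambda\subseteq E_\lambda$.

Define $\nu$ by making the following change for every cup of $\lambda$ with ends $p<q$. In type $A$ replace the entry $q$ of $a(\alpha)$ by $p$. In type $D$ replace the entry $\pm p$ of $a(\lambda)$ by $-q$. In both cases the new value was not present before and is smaller than the old one. So, after sorting, we obtain a label $\nu\subseteq\lambda$. Each cup has turned into one $\times$ and one $\circ$. Hence $v(\nu)=v(\lambda)+d$ by Lemma~\ref{lem:dim}.

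Choose $W$ with $X_\nu\otimes W\cong X_\lambda$. By the branching rule for symmetric groups, the image of $e_\nu\otimes1$ modulo $J_\lambda$ acts nontrivially on the Specht module $\lambda$. Hence $T(\lambda)$ is a summand of $T(\nu)\otimes W$. Let $f\in E_\lambda$ and let $g\in E_\nu$ be its partial trace. The function $v$ is constant on $[\nu]$ by Lemma~\ref{lem:dim}, and $g$ has values in $\cO$. Thus
\begin{equation}\label{eq:trace}
\Tr(f)=\Tr(g)=\sum_{\mu\in[\nu]}g(\mu)\dim M(\mu)\in t^{v(\lambda)+d}\cO .
\end{equation}
Since $v$ is also constant on $[\lambda]$, we have $\dim M(\mu)=t^{v(\lambda)}u_\mu$ with units $u_\mu$ for $\mu\in[\lambda]$. So the form $t^{-v(\lambda)-d}\Tr(fg)$ is of the kind considered in Lemma~\ref{lem:H}(2). By \eqref{eq:trace} it takes values in $\cO$ on $E_\lambda$, and hence on $H_\lambda$. By Lemma~\ref{lem:H}(2) the lattice $H_\lambda$ is then self-dual. Denoting dual lattices by a star, we conclude that
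\[
H_\lambda\subseteq E_\lambda\subseteq E_\lambda^*\subseteq H_\lambda^*=H_\lambda .
\]

Self-duality also gives $\Tr(E_\lambda)=t^{v(\nu)}\cO$. On the other hand, \eqref{eq:trace} applied to $\lambda$ and to $\nu$ gives $\Tr(E_\lambda)\subseteq\Tr(E_\nu)\subseteq t^{v(\nu)+d(\nu)}\cO$. Thus $d(\nu)=0$. Finally, $\tau(f)=\Tr(f)/\dim M(\nu)$, so the pairing $\tau(fg)$ is a unit multiple of the perfect form above.
\end{proof}

Combining this with \eqref{eq:criterion} and Lemma~\ref{lem:coord}(3), we obtain the following.

\begin{cor}\label{cor:integral}
The algebra $\cP$ is contained in the center of $\cA_\cO$. In particular, $\Pf\in\cA_\cO$ in type $D$.
\end{cor}

\section{A triangular basis and the proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:basis}

In this section we construct a basis of the center inside the image of $\cP$. Fix a total order $<$ on $\Lambda$ which refines the order by size. Then $\lambda$ is the largest element of $[\lambda]$.

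One case needs extra care. Suppose that $\delta=0$ and $\emptyset\in\Lambda$. Put $\rho=((1),(1))$ in type $A$ and $\rho=(2)$ in type $D$. Then $\rho\in\Lambda$ and $[\rho]=\{\emptyset,\rho\}$, and we choose the order such that $\rho$ directly follows $\emptyset$. We call this the \emph{exceptional case}.

\subsection{A triangular family of central elements}

\begin{prop}\label{prop:triangular}
For each $\lambda\in\Lambda$ there is an element $z_\lambda\in\cP$, supported on the class of $\lambda$, such that
\[
z_\lambda(\lambda)=(2t)^{d(\lambda)}\qquad\text{and}\qquad z_\lambda(\mu)=0\quad\text{for all }\mu<\lambda .
\]
The elements $z_\lambda$ form an $\cO$-basis of $\cP$.
\end{prop}

\begin{proof}
The last claim follows from the first. Indeed, suppose that $f\in\cP$ vanishes on all $\mu<\lambda$. Then $f(\lambda)\in t^{d(\lambda)}\cO$ by Lemma~\ref{lem:H}(1), so we can subtract a multiple of $z_\lambda$ and continue. By Lemma~\ref{lem:coord}(3) it remains to construct $z_\lambda$ in $\cP_\Theta$, where $\Theta$ is the class of $\lambda$. We may assume $\delta\in\Z$.

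\medskip
\noindent\emph{Case 1: Type $A$.} The rays of $\lambda$ with symbol $\up$ lie to the left of those with symbol $\down$. Let $\theta$ be the rightmost ray with symbol $\up$. No cup passes over $\theta$. Let $U$ consist of the left ends of the cups to the left of $\theta$ and the right ends of the cups to the right of $\theta$. Put
\[
z_\lambda=\prod_{p\in U}\big(t+\varepsilon_p(\lambda)x_p\big).
\]
Then $z_\lambda(\lambda)=(2t)^{d(\lambda)}$. Let $\mu\in\Theta\setminus\{\lambda\}$ with $z_\lambda(\mu)\neq0$, so that $\mu$ agrees with $\lambda$ on $U$. The set $U$ contains every $\down$ of $\lambda$ to the left of $\theta$ and every $\up$ of $\lambda$ to the right of $\theta$. Hence $I^+(\mu)$ arises from $I^+(\lambda)$ by removing some entries $\leq\theta$ and inserting the same number of entries $>\theta$. Therefore $|\mu|>|\lambda|$.

\medskip
\noindent\emph{Case 2: Type $D$.} Choose $m\geq1$ such that all $\up$'s of all labels in $\Theta$ lie among the first $m$ free positions. Let $\Omega\supseteq\Theta$ be the set of all labels with the core and the parity of $\Theta$ whose $\up$'s lie among these positions. It has $2^{m-1}$ elements and is closed under flips. Order $\Omega$ by listing $\Theta$ first, in its given order, and then the other labels by size. Again $\omega$ is the largest element of $[\omega]$.

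Let $\cP_\Omega\subseteq\cO^\Omega$ be the $\cO$-algebra generated by the $x_p$. For $\omega\in\Omega$ consider the elements of $\cP_\Omega$ which vanish on all labels before $\omega$. Their values at $\omega$ form an ideal $t^{n(\omega)}\cO$. We have $n(\omega)\geq d(\omega)$ by Lemma~\ref{lem:H}(1), and the length of $\cO^\Omega/\cP_\Omega$ is $\sum_\omega n(\omega)$. We will show that
\begin{equation}\label{eq:count}
\sum_{\omega\in\Omega}n(\omega)\leq\sum_{\omega\in\Omega}d(\omega).
\end{equation}
This forces $n(\omega)=d(\omega)$ for all $\omega$, and we obtain $z_\lambda$ by restriction to $\Theta$.

From each pair of complementary subsets of our $m$ positions choose one of size at most $m/2$, and call the resulting family $\mathcal U$. Complementary subsets give the same function $\varepsilon_U$ on $\Omega$ up to sign. Hence the $2^{m-1}$ functions $\varepsilon_U$, $U\in\mathcal U$, form a basis of $\C^\Omega$. The elements $x_U=t^{|U|}\varepsilon_U$ of $\cP_\Omega$ thus span a submodule of $\cO^\Omega$ of colength $\sum_{U\in\mathcal U}|U|$. So \eqref{eq:count} follows once we know that, for each $l$, the number of $\omega\in\Omega$ with $l$ cups equals the number of $U\in\mathcal U$ with $l$ elements. This is the count of cup diagrams which appears in \cite{SW19}, and we include a proof.

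A sequence of $m$ symbols is determined by its $u$ unmarked cups and by the remaining word $\up^j\down^{m-2u-j}$. It has $u+j$ symbols $\up$ and $u+\lfloor j/2\rfloor$ cups. For given $u$ and $j$, there are $\binom mu-\binom m{u-1}$ arrangements of the unmarked cups. Let $l<m/2$ and $u\leq l$. Exactly one $j\in\{2(l-u),2(l-u)+1\}$ gives the prescribed parity, and it satisfies $j\leq m-2u$. Summing over $u$, we find $\binom ml$ labels with $l$ cups, as required. The case $l=m/2$ follows, since $|\Omega|=|\mathcal U|$.
\end{proof}

\subsection{A basis of the center}
A central element $z$ of $\cA=\End(\overline X)$ acts on every direct sum of summands of $\overline X$, and it commutes with all morphisms between such objects. For $\lambda\in\Lambda^+$ let $z^\lambda\in\overline E_\lambda$ be its action on $\overline T(\lambda)$. If all $z^\lambda$ vanish, then $z=0$.

\begin{lem}\label{lem:socle}
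Let $\lambda\in\Lambda^+$, and in the exceptional case let $\lambda\neq\rho$. If $z^\mu=0$ for all $\mu\in\Lambda^+$ with $\mu<\lambda$, then $z^\lambda$ is a multiple of the top class.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:end} it suffices to show that $z^\lambda$ annihilates the radical of $\overline E_\lambda$. We may assume $d(\lambda)>0$. The radical is $\overline e_\lambda\overline J_\lambda\overline e_\lambda$, because $\overline E_\lambda$ is local and its quotient by this ideal is $\C$. Every diagram in $\overline J_\lambda$ factors through the object $Y$ obtained from $\overline X_\lambda$ by deleting two strands, one of each orientation in type $A$. By (F3) the summands of $Y$ have labels $\mu\in\Lambda$ with $|\mu|<|\lambda|$. These labels lie in $\Lambda^+$ unless $\delta=0$ and $|\lambda|=2$, and in that case $d(\lambda)>0$ would force $\lambda=\rho$. So $z$ acts as zero on $Y$, and it annihilates every morphism which factors through $Y$.
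\end{proof}

\begin{prop}\label{prop:basis}
The elements $\overline z_\lambda$, $\lambda\in\Lambda$, form a basis of the center of $\cA$. In particular, the center is isomorphic to $\cP/t\cP$.
\end{prop}

\begin{proof}
The element $\overline z_\lambda$ is defined and central by Corollary~\ref{cor:integral}. If $\mu<\lambda$, then $z_\lambda$ vanishes on $[\mu]$, so $\overline z_\lambda$ acts as zero on $\overline T(\mu)$. On $\overline T(\lambda)$ it acts as the top class, by Lemma~\ref{lem:H}(1). Outside the exceptional case, this triangularity shows that the $\overline z_\lambda$ are linearly independent. They also span the center. Indeed, Lemma~\ref{lem:socle} allows us to subtract multiples of the $\overline z_\lambda$ from a central element $z$, in increasing order, until all $z^\lambda$ vanish.

In the exceptional case $\overline T(\emptyset)$ is not a summand of $\overline X$, and we treat the first two labels together. The algebra $\overline E_\rho$ is two-dimensional. On $\overline T(\rho)$ the element $\overline z_\emptyset$ acts as a unit, the element $\overline z_\rho$ acts as the top class, and all later $\overline z_\lambda$ act as zero. So $\overline z_\emptyset$ and $\overline z_\rho$ give a basis of $\overline E_\rho$, and the argument continues as before.
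\end{proof}

\subsection{Proof of Theorem~\ref{thmA} and of Theorem~\ref{thmB}(1)}
The coefficients of $\Pf$ are rational functions of the parameter. By Corollary~\ref{cor:integral} they have no pole at any $\delta\in\C$, so they are polynomials. The algebra $\cP$ is generated by the $\pi_m$ and, in type $D$, by $\Pf$. The remaining claims are therefore contained in Proposition~\ref{prop:basis}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thmB}(2)}
We first show that $\cJ=\cP$ outside the listed cases. Then the $\pi_m$ generate the center by Proposition~\ref{prop:basis}. For $\delta\notin\Z$ this is Lemma~\ref{lem:coord}(1). For $\delta\in\Z$, by the same lemma, it suffices to check two conditions: the core determines the class, and $x_0$ is the restriction of an element of $\cJ$ whenever $0$ is a free position.

Let $\delta$ be odd. Then $0$ is not a position. Reversing the symbol at $p$ changes the size of a label by the odd number $2p$. All sizes in $\Lambda$ have the same parity, so the core determines the class.

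Let $\delta$ be even, and consider the following property.
\begin{enumerate}
\item[$(*)$] Each $\lambda\in\Lambda$ has at most one $\up$ at a position $p>0$, and it has none if $0$ is not free.
\end{enumerate}
If $(*)$ holds, then every label has an even number of $\up$'s, so the core determines the class. Moreover, $x_0=-t+\sum_{p>0}(t+x_p)$, where almost all summands vanish. So it suffices to verify $(*)$.
\begin{itemize}
\item Let $\delta=2n\geq4$ and $r\leq n$. Then $a_1=\lambda_1'-n\leq0$, so there is no $\up$.
\item Let $\delta=2$ and $r\in\{1,3,5\}$. If $\lambda'=(p+1,1^j)$ is a hook, then $p$ is the only entry of $a(\lambda)$ which can be positive, and $-(j+1)$ is the only missing negative integer. A symbol $\up$ would require $p=j+1$, and $|\lambda|$ would be even. The other labels are given by $\lambda'=(3,2)$ and $\lambda'=(2,2,1)$. Both have $a_2=0$, so $0$ is free and only $a_1$ is positive.
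\item Let $\delta=-2n\leq0$ and $r\leq2n+3$. Then $\lambda'_{n+2}\leq1$. If $\lambda'_{n+2}=0$, then $a(\lambda)$ contains all negative integers. If $\lambda'_{n+2}=1$, then $a(\lambda)$ contains $0$ and all but one of the negative integers.
\end{itemize}

Conversely, in each of the listed cases the following table gives two labels $\lambda,\mu\in\Lambda^+$.
\[
\begin{array}{l|l|c|c}
\delta&r&\lambda'&\mu'\\ \hline
2n\geq2&r\geq n+1,\ r\equiv n+1\ (\mathrm{mod}\ 2)&(n-1)&(n+1)\\
2n\geq4&r\geq n+2,\ r\equiv n\ (\mathrm{mod}\ 2)&(n-2)&(n+2)\\
2&r\geq7\text{ odd}&(3,1,1)&(3,3,1)\\
-2n\leq0&r\geq2n+4\text{ even}&(2^{n+1})&(2^{n+2})\\
-2n\leq0&r\geq2n+5\text{ odd}&(3,2^n)&(3,2^{n+1})
\end{array}
\]
The sequences $a(\lambda)$ and $a(\mu)$ contain no zero, and they differ only in the sign of one entry. So $\lambda$ and $\mu$ have the same core. By Lemma~\ref{lem:coord}(1), every polynomial in the $\pi_m$ has the same residue in the local rings $\overline E_\lambda$ and $\overline E_\mu$. The residues of $\Pf$ are nonzero and opposite. Hence $\Pf$ is not a polynomial in the $\pi_m$.\hfill$\square$

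\section{Line diagram sums and the proof of Theorems~\ref{thmC} and~\ref{thmD}}

In this section we describe the dual of the center, and we pass to representations of supergroups.

\subsection{Proof of Theorem~\ref{thmC}}
By Proposition~\ref{prop:basis} and Lemma~\ref{lem:coord}(3), the center is the product of the algebras $Z_\Theta=\cP_\Theta/t\cP_\Theta$. We have $x_p^2=t^2$, and $x_p$ is constant on $\Theta$ for $p\notin\mathsf M$. So $X_p\mapsto\overline x_p$ defines a surjection
\begin{equation}\label{eq:surj}
H^*\big((\Sph)^{\mathsf M}\big)\twoheadrightarrow Z_\Theta ,
\end{equation}
and $Z_\Theta$ is local.

By \eqref{eq:int} the functionals $\int_\lambda$, $\lambda\in\Theta$, take values in $\cO$ on $\cP_\Theta$. Proposition~\ref{prop:triangular} gives $\int_\lambda z_\lambda=1$, and $\int_\lambda z_\mu=0$ for $\lambda<\mu$. Hence their reductions form a basis of the dual space of $Z_\Theta$. Comparing \eqref{eq:int} with \eqref{eq:L}, we see that the reduction of $\int_\lambda$ pulls back along \eqref{eq:surj} to the class $L_\lambda\in H_{2d(\lambda)}((\Sph)^{\mathsf M})$. Thus the $L_\lambda$ are linearly independent, and the kernel of \eqref{eq:surj} is the annihilator of their span.\hfill$\square$

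\subsection{Proof of Theorem~\ref{thmD}}
The maps \eqref{eq:schurweyl} are induced by a full symmetric monoidal functor $\Phi$ from $\cD_\C$ to the representations of the supergroup, see \cite{CW12}, \cite{LZ17}. We claim that for each $\lambda$, either $\Phi(\overline T(\lambda))=0$ or $\Phi$ maps $\overline E_\lambda$ isomorphically onto $\End(\Phi(\overline T(\lambda)))$.

Suppose that $\Phi(f)=0$ for some nonzero $f\in\overline E_\lambda$. Let $\nu$, $W$ and $\tau$ be as in Proposition~\ref{prop:end}. There is $g\in\overline E_\lambda$ with $\overline\tau(fg)\neq0$. So the partial trace of $fg$ is a nonzero multiple of the identity of $\overline T(\nu)$. Since $\Phi$ commutes with partial traces, we get $\Phi(\overline T(\nu))=0$. As $\overline T(\lambda)$ is a summand of $\overline T(\nu)\otimes\overline W$, also $\Phi(\overline T(\lambda))=0$. This proves the claim.

Now let $z$ be central in $\End(\Phi(\overline X))$. By the claim, the proof of Lemma~\ref{lem:socle} applies to the nonzero objects $\Phi(\overline T(\lambda))$. As in the proof of Proposition~\ref{prop:basis}, we subtract multiples of the $\Phi(\overline z_\lambda)$ from $z$ in increasing order, skipping the labels whose objects vanish. In the end the result acts as zero on all summands of $\Phi(\overline X)$. Hence $z$ is a linear combination of the $\Phi(\overline z_\lambda)$.\hfill$\square$

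\end{document}
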